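\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newcommand{\SUB}{\mathrm{SUB}}
\newcommand{\CON}{\mathrm{CON}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nnegrk}{\mathop{\mathrm{rank}_+}}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Subtour elimination, isolating cuts, and\\ random extended formulations of near-linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The subtour elimination relaxation of the traveling salesman problem has exponentially many inequalities, and its optimal value is the Held--Karp bound. On a graph with $n$ vertices and $m$ edges, the classical compact formulations that attain this bound use $n-1$ commodities and have size $\Theta(mn)$. The classical formulations of size $O(m)$ give weaker bounds. In this paper we show that polylogarithmically many commodities suffice if the formulation is chosen at random. Without looking at the costs, we sample a linear program of size $O(m\log^3 n)$. It is always a relaxation, and for every cost vector its value is \emph{exactly} the Held--Karp bound with high probability. The same holds for the cut relaxations of the asymmetric and path versions of the problem, of $k$-edge-connected subgraphs and of Steiner trees, under arbitrary convex side constraints. The main ingredient is an exact extended formulation of size $O(m\log k)$ for all cuts that isolate one of $k$ given terminals. We also show that random formulations correspond to protocols that compute a slack matrix in expectation with the help of public coins, and that such coins cannot compress the triangle inequalities of the cut polytope.
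\end{abstract}

\section{Introduction}

Many linear relaxations in combinatorial optimization express connectivity by one inequality per cut. The oldest is the relaxation of the traveling salesman problem (TSP) due to Dantzig, Fulkerson and Johnson~\cite{DFJ}. For a graph $G=(V,E)$ with $n$ vertices and $m$ edges, its feasible region is the \emph{subtour polytope}
\[
\SUB(G)=\{x\in\R^E_+ : x(\delta(v))=2 \text{ for } v\in V,\ \ x(\delta(U))\geqslant 2 \text{ for } \varnothing\neq U\subsetneq V\}.
\]
The minimum of a cost vector over $\SUB(G)$ is the \emph{Held--Karp bound}~\cite{HK}.

Extra variables can replace the exponentially many inequalities. An \emph{extended formulation} of a polyhedron is a linear system whose solution set projects onto it, and its \emph{size} is its number of inequalities. The formulations of Miller, Tucker and Zemlin~\cite{MTZ} and of Gavish and Graves~\cite{GG} have size $O(m)$, but they are weaker than the subtour relaxation. Those of Wong~\cite{Wong} and Claus~\cite{Claus} have its full strength, but they send a separate flow from a root to each other vertex and have size $\Theta(mn)$. Padberg and Sung~\cite{PS} compare formulations of both kinds. For the related minimum cut problem, Carr et al.~\cite{Carr} reduced the number of variables to $O(n^2)$, while keeping $O(n^3)$ constraints. We know of no earlier formulation of size $o(mn)$ for general graphs that is written down independently of the costs and attains the Held--Karp bound.

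Yannakakis~\cite{Yannakakis} related the size of extended formulations to nonnegative factorizations of slack matrices. Faenza, Fiorini, Grappe and Tiwary~\cite{FFGT} related these in turn to communication protocols with \emph{private} coins that compute a matrix in expectation. In their protocol for the spanning tree polytope, Alice names a root and Bob names an edge, which gives Martin's formulation of size $O(mn)$~\cite{Martin}. Very recently, a near-cubic lower bound was proved for the spanning tree polytope of the complete graph~\cite{NearCubic}. Since the subtour polytope is obtained from a spanning tree polytope essentially by adding degree equations~\cite{HK}, one might expect the Held--Karp bound to need cubic size as well.

\paragraph{Our contribution} We show that the factor $n$ can be replaced by a polylogarithm when the players also share \emph{public} coins, that is, when the formulation itself is random. Our main result is the following.

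\begin{theorem}\label{thm:intro}
Let $G$ be a graph with $n$ vertices, $m$ edges and $\SUB(G)\neq\varnothing$, and let $0<\eta\leqslant 1/2$. From $G$ and $\eta$ alone one can sample a linear system with
\[
O\big(m\log^2 n\,\log(n/\eta)\big)
\]
variables, constraints and nonzero coefficients, whose projection $Q\subseteq\R^E$ has the following properties.
\begin{enumerate}
\item[(i)] The inclusion $\SUB(G)\subseteq Q$ always holds.
\item[(ii)] For every $c\in\R^E$, with probability at least $1-\eta$, the programs $\min\{c^\top x: x\in Q\}$ and $\min\{c^\top x:x\in\SUB(G)\}$ have the same value and the same lexicographically smallest optimal solution.
\end{enumerate}
\end{theorem}

No assumption is made on the costs, and no approximation is involved. The coefficients of the system are $0$ and $\pm1$, and its right-hand sides are $0$ and $2$. Three groups of results surround this theorem.

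\begin{itemize}
\item We give an exact, deterministic formulation of size $O(m\log k)$ for all cuts that separate one of $k$ terminals from the others (Theorem~\ref{thm:iso}). The usual flow formulation has size $\Theta(mk)$. One consequence is a deterministic formulation of size $O(sm\log^2 n)$ that implies all subtour inequalities with $|U|\leqslant s$ (Corollary~\ref{cor:small}).

\item We prove the analogue of Theorem~\ref{thm:intro} for every convex program whose constraints include a uniform connectivity requirement on a set of terminals (Theorem~\ref{thm:main}). Section~\ref{sec:examples} applies it to several classical relaxations.

\item We show that random relaxations are equivalent to public-coin protocols (Theorem~\ref{thm:equiv}). In this model the subtour inequalities of the complete graph need size $n^2$, up to logarithmic factors, while the triangle inequalities of the cut polytope need size $\Omega(n^3)$ (Section~\ref{sec:lower}).
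\end{itemize}

The order of the quantifiers in Theorem~\ref{thm:intro} matters. The cost vector is arbitrary, but it must not depend on the sample, and $Q$ is in general larger than $\SUB(G)$. We therefore do \emph{not} improve the bound $O(mn)$ on the extension complexity of $\SUB(G)$ itself, and that question remains open.

Our construction draws on several known ideas. Sampling terminals so that a cut isolates one of them, and treating all terminals at once through the bits of their names, are the ideas behind the isolating cuts algorithms of Li and Panigrahi~\cite{LP} and of Abboud, Krauthgamer and Trabelsi~\cite{AKT}. The sampling step goes back to Valiant and Vazirani~\cite{VV}. Those algorithms are adaptive, since they compute cuts and then solve further flow problems on the resulting pieces. A linear program cannot adapt in this way. We use instead the fact, due to Lov\'asz~\cite{Lovasz} and Cherkassky~\cite{Cherkassky}, that a single multiflow saturates the minimum isolating cuts of all terminals simultaneously. Such a multiflow can be found in the time of logarithmically many maximum flow computations~\cite{IKN}. We prove the form that we need directly, by the familiar argument with disjoint moats around the terminals.

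\section{Preliminary definitions and results}

\subsection{Relaxations and nonnegative factorizations}

Let $P$ be a nonempty polytope with vertices $v_1,\ldots,v_N$, and let $h_i(x)\geqslant 0$, for $i\in I$, be finitely many affine inequalities valid for $P$. Their \emph{slack matrix} $S$ has entries $S_{ij}=h_i(v_j)$. For $J\subseteq I$, we write $S_J$ for the submatrix formed by the rows in $J$. The \emph{nonnegative rank} $\nnegrk(S)$ is the least number of nonnegative rank-one matrices with sum $S$.

A \emph{relaxation} of $P$ is a polyhedron $Q\supseteq P$. It \emph{has size at most $r$} if it has an extended formulation with at most $r$ inequalities. It \emph{implies} an inequality if that inequality is valid for $Q$. We need the following standard form of the factorization theorem of Yannakakis~\cite{Yannakakis}.

\begin{lemma}\label{lem:fact}
If a relaxation of $P$ of size at most $r$ implies the inequalities indexed by $J$, then $\nnegrk(S_J)\leqslant r+1$. Conversely, some relaxation of size at most $\nnegrk(S_J)$ implies these inequalities.
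\end{lemma}

\begin{proof}
Let $g_1\geqslant0,\ldots,g_r\geqslant 0$ be the inequalities of the extended formulation. By Farkas' lemma, each $h_i$ with $i\in J$ agrees on the solution set with a nonnegative combination of $1,g_1,\ldots,g_r$. Evaluating at one lift of each vertex of $P$ gives a factorization with $r+1$ terms.

Conversely, suppose that $S_J=AB$ with $A$ and $B$ nonnegative. Let $Q$ be the set of points $x$ for which some $y\geqslant 0$ satisfies $h_i(x)=(Ay)_i$ for all $i\in J$. Then $Q$ contains every vertex of $P$ and implies the required inequalities.
\end{proof}

A \emph{random relaxation of size $r$ and error $\eta$} for the inequalities $(h_i\geqslant 0)_{i\in I}$ is a probability distribution on relaxations of $P$ of size at most $r$, under which each single inequality is implied with probability at least $1-\eta$.

\subsection{The polyhedra studied in this paper}

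Graphs are undirected, loopless and connected. We allow parallel edges but assume $m\leqslant n^2$. For $U\subseteq V$, the set $\delta(U)$ consists of the edges with exactly one end in $U$. We write $x(F)=\sum_{e\in F}x_e$, and $\lg$ denotes the logarithm to base $2$.

\subsubsection{The connectivity polyhedron}

Let $T\subseteq V$ with $|T|\geqslant 2$. A set $U\subseteq V$ \emph{splits} $T$ if both $T\cap U$ and $T\setminus U$ are nonempty. The \emph{cut inequality} of $U$ is $x(\delta(U))\geqslant 1$. We define
\[
\CON(G,T)=\{x\in\R^E_+ : x(\delta(U))\geqslant 1\text{ for all $U$ that split $T$}\}.
\]
Thus $\SUB(G)$ consists of the points of $2\cdot\CON(G,V)$ that satisfy the degree equations.

\subsubsection{The isolating cut polyhedron}

Let $R\subseteq V$ with $|R|\geqslant 2$. A set $U\subseteq V$ is \emph{isolating} for $R$ if $|U\cap R|=1$. We define
\[
\ISO(G,R)=\{x\in\R^E_+ : x(\delta(U))\geqslant 1\text{ for all $U$ that are isolating for $R$}\}.
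\]
If $R\subseteq T$, then every such $U$ splits $T$, and therefore $\CON(G,T)\subseteq\ISO(G,R)$.

\subsubsection{The cut polytope}

The \emph{cut polytope} $\CUT_n$ is the convex hull of the characteristic vectors of the cuts $\delta(W)$ of the complete graph $K_n$. It satisfies the \emph{triangle inequalities} $x_{ab}+x_{bc}+x_{ca}\leqslant 2$, which belong to its standard linear relaxation~\cite{BM}.

\section{Random relaxations vs.\ protocols}

\subsection{Private and public coins}

Let $S$ be a nonnegative matrix. Alice receives a row $i$ and Bob a column $j$. In the model of~\cite{FFGT}, they toss private coins and exchange bits, and then one of them outputs a nonnegative number. The protocol \emph{computes $S$ in expectation} if the expected output is $S_{ij}$ for all $i$ and $j$. Its \emph{complexity} is the largest number of bits exchanged.

\begin{theorem}[Faenza, Fiorini, Grappe and Tiwary~\cite{FFGT}]\label{thm:ffgt}
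If a protocol of complexity $c$ computes $S$ in expectation, then $\nnegrk(S)\leqslant 2^c$. If $\nnegrk(S)\leqslant r$ with $r\geqslant1$, then some protocol of complexity at most $\lceil\lg r\rceil$ computes $S$ in expectation.
\end{theorem}

In a \emph{public-coin protocol}, both players first see a random string $\omega$. This string determines a set $J_\omega$ of rows and a private-coin protocol computing $S_{J_\omega}$ in expectation. Alice \emph{withdraws} if her row is not in $J_\omega$. The protocol has \emph{error} $\eta$ if she withdraws with probability at most $\eta$ on every row. Its complexity is the largest complexity over all $\omega$. Note that the expected output must be exact for each fixed $\omega$ and each column, whenever Alice does not withdraw.

\subsection{The correspondence}

\begin{theorem}\label{thm:equiv}
Let $S$ be the slack matrix of a list of inequalities valid for a polytope. A random relaxation of size $r$ and error $\eta$ yields a public-coin protocol for $S$ of complexity at most $\lceil\lg(r+1)\rceil$ and error $\eta$. Conversely, a public-coin protocol of complexity $c$ and error $\eta$ yields a random relaxation of size $2^c$ and error $\eta$.
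\end{theorem}

\begin{proof}
Given a random relaxation, let the public string select the relaxation, and let $J_\omega$ index the inequalities that it implies. Lemma~\ref{lem:fact} gives $\nnegrk(S_{J_\omega})\leqslant r+1$, and Theorem~\ref{thm:ffgt} gives the protocol.

Given a protocol, Theorem~\ref{thm:ffgt} shows that $\nnegrk(S_{J_\omega})\leqslant 2^c$ for each $\omega$. Lemma~\ref{lem:fact} then gives a relaxation of size at most $2^c$ implying the inequalities in $J_\omega$.
\end{proof}

\section{Formulations for cut inequalities}

\subsection{Isolating cuts with logarithmically many commodities}

Fix $R\subseteq V$ with $|R|\geqslant 2$, and put $\ell=\lceil\lg|R|\rceil$. Assign pairwise distinct sign vectors $\sigma(r)\in\{-1,1\}^\ell$ to the terminals $r\in R$. Replace each edge $e=uv$ by two arcs $(u,v)$ and $(v,u)$. For a vector $f$ indexed by the arcs, let $\dv f(v)=f(\delta^+(v))-f(\delta^-(v))$ be its net outflow at $v$.

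We use $\ell$ such vectors $f^1,\ldots,f^\ell$, which share the capacities $x$:
\begin{align}
\dv f^j(v)&=0 && \text{for } v\in V\setminus R,\ 1\leqslant j\leqslant\ell, \label{eq:cons}\\
\sum_{j=1}^\ell \sigma_j(r)\dv f^j(r)&\geqslant 1 && \text{for } r\in R, \label{eq:dem}\\
\sum_{j=1}^\ell \big(f^j_{(u,v)}+f^j_{(v,u)}\big)&\leqslant x_e && \text{for } e=uv\in E, \label{eq:cap}\\
f^j&\geqslant 0 && \text{for } 1\leqslant j\leqslant\ell. \label{eq:nn}
\end{align}
A terminal earns credit by sending the commodities in which its sign is positive and by receiving the others. It must earn one unit in total.

\begin{theorem}\label{thm:iso}
The system \eqref{eq:cons}--\eqref{eq:nn} is an extended formulation of $\ISO(G,R)$. Its size is $(2\ell+1)m+|R|=O(m\log|R|)$.
\end{theorem}

\begin{proof}
First let $(x,f)$ satisfy the system. Then $x\geqslant 0$ by \eqref{eq:cap} and \eqref{eq:nn}. Suppose that $U\cap R=\{r\}$. By \eqref{eq:cons}, we have $f^j(\delta^+(U))-f^j(\delta^-(U))=\dv f^j(r)$ for every $j$. Hence
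\begin{equation}\label{eq:identity}
\begin{split}
x(\delta(U))-1={}&\sum_{e=uv\in\delta(U)}\Big(x_e-\sum_j\big(f^j_{(u,v)}+f^j_{(v,u)}\big)\Big)
+\Big(\sum_j\sigma_j(r)\dv f^j(r)-1\Big)\\
&+2\sum_{j:\,\sigma_j(r)=1}f^j(\delta^-(U))+2\sum_{j:\,\sigma_j(r)=-1}f^j(\delta^+(U)).
\end{split}
\end{equation}
Every term on the right is nonnegative, so $x\in\ISO(G,R)$.

Now let $x\in\ISO(G,R)$, and suppose that no $f$ satisfies the system. We apply Farkas' lemma, with multipliers $p_j(v)\in\R$ for \eqref{eq:cons}, $y_r\geqslant 0$ for \eqref{eq:dem} and $w_e\geqslant 0$ for \eqref{eq:cap}. Extend $p$ to the terminals by setting $p_j(r)=\sigma_j(r)y_r$. The combined inequality is
\[
\sum_j\sum_{(u,v)}\big(p_j(u)-p_j(v)-w_{uv}\big)f^j_{(u,v)}\ \geqslant\ \sum_{r\in R}y_r-w^\top x .
\]
Since the system is infeasible, the multipliers can be chosen so that every coefficient on the left is nonpositive and the right-hand side is positive. Define the pseudometric $d(u,v)=\max_j|p_j(u)-p_j(v)|$ on $V$. Then
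\begin{equation}\label{eq:farkas}
w_e\geqslant d(u,v)\ \text{ for all } e=uv\in E,\qquad\text{and}\qquad w^\top x<\sum_{r\in R}y_r .
\end{equation}
Distinct terminals $r$ and $r'$ have opposite signs in some coordinate, and therefore
\begin{equation}\label{eq:far}
d(r,r')\geqslant y_r+y_{r'}.
\end{equation}

For $r\in R$, define $g_r(v)=\max\{0,\,y_r-d(r,v)\}$. Then $g_r(r)=y_r$. By \eqref{eq:far}, the function $g_r$ vanishes on $R\setminus\{r\}$, and the functions $g_r$ have pairwise disjoint supports. We claim that
\begin{equation}\label{eq:lip}
\sum_{r\in R}|g_r(u)-g_r(v)|\leqslant d(u,v)\qquad\text{for all } u,v\in V.
\end{equation}
If at most one of the functions is nonzero on $\{u,v\}$, this follows from the triangle inequality. Otherwise $g_r(u)>0$ and $g_{r'}(v)>0$ for some $r\neq r'$, and all other values at $u$ and $v$ are zero. The left-hand side of \eqref{eq:lip} is then
\[
y_r+y_{r'}-d(r,u)-d(r',v)\leqslant d(r,r')-d(r,u)-d(r',v)\leqslant d(u,v),
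\]
which proves the claim.

For $0\leqslant\theta<y_r$, the set $U_{r,\theta}=\{v: g_r(v)>\theta\}$ contains $r$ and no other terminal. Hence $x(\delta(U_{r,\theta}))\geqslant 1$. Using $x\geqslant 0$, the first part of \eqref{eq:farkas}, and \eqref{eq:lip}, we get
\[
w^\top x\ \geqslant\ \sum_{r\in R}\ \sum_{e=uv\in E}x_e\,|g_r(u)-g_r(v)|
\ =\ \sum_{r\in R}\int_0^{y_r}x(\delta(U_{r,\theta}))\,d\theta\ \geqslant\ \sum_{r\in R}y_r .
\]
This contradicts the second part of \eqref{eq:farkas}.
\end{proof}

Identity \eqref{eq:identity} can be read as a protocol. Alice holds an isolating set $U$. Bob holds $x$ and computes flows satisfying the system. He picks one of its inequalities uniformly at random and sends its name. Alice returns the coefficient, $0$, $1$ or $2$, with which the slack of that inequality occurs in \eqref{eq:identity}. Bob outputs the product of this coefficient, the slack, and the number of inequalities. Alice never names her terminal $r$, and this is where the factor $|R|$ is saved.

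\subsection{Sampling the terminals}

Let $T\subseteq V$ have $\tau\geqslant 2$ elements. For $1\leqslant i\leqslant\lfloor\lg\tau\rfloor$, a \emph{sample of level $i$} is a random set $R\subseteq T$ containing each element independently with probability $2^{-i}$. We say that $R$ \emph{catches} $U$ if $|R\cap U|=1$ and $R\setminus U\neq\varnothing$. In that case $\ISO(G,R)$ implies the cut inequality of $U$.

\begin{lemma}\label{lem:catch}
Let $s=|U\cap T|$ satisfy $1\leqslant s\leqslant\tau/2$, and let $i=\lfloor\lg s\rfloor+1$. Then $i\leqslant\lfloor\lg\tau\rfloor$, and a sample of level $i$ catches $U$ with probability at least $1/14$.
\end{lemma}

\begin{proof}
We have $s<2^i\leqslant 2s\leqslant\tau$. Put $q=2^{-i}$, so that $1/2\leqslant sq<1$. The sample has exactly one element in $U$ with probability
\[
sq(1-q)^{s-1}\geqslant \tfrac12(1-q)^{1/q-1}\geqslant \frac1{2\mathrm e}.
\]
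Independently, it has an element outside $U$ with probability $1-(1-q)^{\tau-s}\geqslant 1-\mathrm e^{-1/2}$. The product of the two bounds exceeds $1/14$.
\end{proof}

For an integer $t\geqslant 1$, draw $t$ independent samples of each level, and discard those with fewer than two elements. Let $Q_t(G,T)$ be the intersection of $\R_+^E$ with the polyhedra $\ISO(G,R)$, over all remaining samples $R$. We describe it by one copy of \eqref{eq:cons}--\eqref{eq:nn} per sample. The copies share $x$ and have separate flow variables.

\begin{proposition}\label{prop:random}
The polyhedron $Q_t(G,T)$ always contains $\CON(G,T)$. Its formulation has $O(tm\log^2\tau)$ variables, constraints and nonzero coefficients. For each $U$ that splits $T$, it implies the cut inequality of $U$ with probability at least $1-\mathrm e^{-t/14}$.
\end{proposition}

\begin{proof}
The first two statements follow from Theorem~\ref{thm:iso}, because there are at most $t\lg\tau$ samples and $n\leqslant m+1$. For the third, replace $U$ by its complement if necessary, so that $|U\cap T|\leqslant\tau/2$. By Lemma~\ref{lem:catch}, all $t$ samples of the appropriate level fail to catch $U$ with probability at most $(13/14)^t\leqslant\mathrm e^{-t/14}$.
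\end{proof}

A union bound removes the randomness for cuts with a small side.

\begin{cor}\label{cor:small}
For $1\leqslant s\leqslant\tau/2$, there is a polyhedron that contains $\CON(G,T)$, has an extended formulation of size $O(sm\log^2\tau)$, and implies the cut inequalities of all $U$ with $1\leqslant|U\cap T|\leqslant s$.
\end{cor}

\begin{proof}
For each level $i\leqslant\lfloor\lg s\rfloor+1$, draw $\lceil14(2^i+1)\ln\tau\rceil$ samples. This makes $O(s\log\tau)$ samples in all. Whether $U$ is caught depends only on $U\cap T$. Level $i$ is responsible for at most $\tau^{2^i}$ such sets, and it misses each with probability at most $\tau^{-2^i-1}$. The total failure probability is at most $(\lg\tau)/\tau<1$. Fix a successful outcome and apply Theorem~\ref{thm:iso} to each sample with at least two elements.
\end{proof}

\subsection{From single inequalities to the exact optimum}

When $t$ is logarithmic, $Q_t(G,T)$ may still miss exponentially many cut inequalities. However, a given optimization problem depends on at most $m$ of them, and these are determined before the sample is drawn. Fix an ordering of $E$, so that vectors can be compared lexicographically.

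\begin{theorem}\label{thm:main}
Let $K\subseteq\R^E$ be convex, let $\varphi:K\to\R$ be convex, and let $k>0$. Suppose that $\varphi$ has a lexicographically smallest minimizer $x^*$ on $K\cap k\cdot\CON(G,T)$. If $t\geqslant 14\ln(m/\eta)$, then with probability at least $1-\eta$ the point $x^*$ is also the lexicographically smallest minimizer of $\varphi$ on $K\cap k\cdot Q_t(G,T)$.
\end{theorem}

\begin{proof}
Consider the set of points that are better than $x^*$:
\[
B=\{x\in K\cap\R^E_+ : (\varphi(x),x)<_{\mathrm{lex}}(\varphi(x^*),x^*)\}.
\]
This set is convex. Indeed, if $z$ is a convex combination of $x,x'\in B$, then $(\varphi(z),z)$ is lexicographically at most the same combination of $(\varphi(x),x)$ and $(\varphi(x'),x')$. That combination is lexicographically smaller than $(\varphi(x^*),x^*)$.

For each $U$ that splits $T$, let $H_U=\{x: x(\delta(U))\geqslant k\}$. By the choice of $x^*$, the finite family consisting of $B$ and all the $H_U$ has empty intersection. By Helly's theorem in $\R^m$, so does a subfamily with at most $m+1$ members. Every $H_U$ contains $x^*$, so this subfamily includes $B$. Thus there is a family $\mathcal U$ of at most $m$ sets, independent of the samples, with
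\begin{equation}\label{eq:basis}
B\cap\bigcap_{U\in\mathcal U}H_U=\varnothing .
\end{equation}
By Proposition~\ref{prop:random}, with probability at least $1-m\mathrm e^{-t/14}\geqslant 1-\eta$, the polyhedron $k\cdot Q_t(G,T)$ lies in $H_U$ for all $U\in\mathcal U$. It is then disjoint from $B$. Since it contains $x^*$, the theorem follows.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The subtour polytope}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Let $K$ be the affine space defined by the degree equations, let $t=\lceil14\ln(m/\eta)\rceil$, and put $Q=K\cap 2\cdot Q_t(G,V)$. Its formulation consists of the degree equations, the inequalities $x\geqslant 0$, and the copies of \eqref{eq:cons}--\eqref{eq:nn} with right-hand side $2$ in \eqref{eq:dem}. Proposition~\ref{prop:random} gives the size bound and (i). Theorem~\ref{thm:main}, with $T=V$, $k=2$ and $\varphi(x)=c^\top x$, gives (ii).
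\end{proof}

For $\eta=n^{-O(1)}$, the formulation has $O(\log^3n)$ commodities. By Proposition~\ref{prop:random} and Theorem~\ref{thm:equiv}, the slack matrix of the subtour inequalities has a public-coin protocol with this error and complexity $\lg m+O(\log\log n)$. The multicommodity flow formulation corresponds to $\lg m+\lg n+O(1)$ bits.

One further commodity, in the manner of~\cite{GG}, makes the system a correct integer program for every outcome of the sample. Require a flow, within the capacities $x$, that delivers $2/(n-1)$ from a root to each other vertex. Such a flow exists for every $x\in\SUB(G)$, by the max-flow min-cut theorem. It forces the support of $x$ to be connected, so for $n\geqslant 3$ the integer points $x$ are exactly the tours. We thus obtain a mixed-integer formulation of the TSP of size $O(m\log^3n)$ whose linear relaxation attains the Held--Karp bound with high probability.

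For complete graphs, the randomness can be moved into the numbering of the cities.

\begin{cor}
For every $n\geqslant 3$ there is a fixed relaxation $Q_n$ of $\SUB(K_n)$, of size $O(n^2\log^3n)$, with the following property. For every TSP instance on $n$ cities, and for all but a fraction $1/n$ of the numberings of its cities, the minimum cost over $Q_n$ equals the Held--Karp bound.
\end{cor}

\begin{proof}
Sample $Q$ as above, with $t=\lceil56\ln n\rceil$. For $1\leqslant s<n$, let $b_s$ be the fraction of the $s$-subsets whose subtour inequality is not implied by $Q$. The expectation of $\sum_sb_s$ is at most $n\cdot n^{-4}$. Hence some outcome $Q_n$ has $b_s\leqslant n^{-3}$ for all $s$.

Given an instance, take the family $\mathcal U$ in \eqref{eq:basis}. A uniformly random numbering maps each of its at most $n^2$ members to a uniformly random set of the same size. So all their inequalities are implied with probability at least $1-1/n$.
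\end{proof}

\subsection{Asymmetric tours and paths}

The Held--Karp relaxation of the asymmetric TSP has variables $x\geqslant 0$ on the arcs of a digraph. It requires in-degree and out-degree one at every vertex, and $x(\delta^+(U))\geqslant 1$ for all nonempty proper subsets $U$. The degree equations give $x(\delta^+(U))=x(\delta^-(U))$. Hence the cut constraints say exactly that $x\in2\cdot\CON(G,V)$, where $G$ is the underlying multigraph.

The relaxation of the path TSP with ends $a$ and $b$ is obtained from the subtour polytope by adding a new edge $ab$ and fixing its variable to one. In both cases Theorem~\ref{thm:main} applies with $K$ an affine space. We obtain the following result.

\begin{proposition}
Theorem~\ref{thm:intro} also holds for the Held--Karp relaxations of the asymmetric TSP and of the path TSP.
\end{proposition}

\subsection{Network design and minimum cuts}

The cut relaxation of the minimum cost $k$-edge-connected spanning subgraph problem has feasible region $[0,1]^E\cap k\cdot\CON(G,V)$. Replacing $V$ by a terminal set $T$ gives the Steiner version, and $k=1$ then gives the undirected cut relaxation of the Steiner tree problem. Degree bounds, budgets and other linear side constraints can be placed in $K$. Theorem~\ref{thm:main} gives the following.

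\begin{proposition}
Theorem~\ref{thm:intro} also holds for these relaxations. The formulation has size $O(m\log^2|T|\,\log(n/\eta))$, plus the size of the side constraints, independently of $k$.
\end{proposition}

For capacities $w\geqslant 0$, the linear program $\max\{\lambda : w\in\lambda\cdot Q_t(G,V)\}$ is obtained by fixing $x=w$ and writing the variable $\lambda$ on the right of \eqref{eq:dem}. Its value is at least the capacity of a minimum cut. Equality holds with probability at least $1-\mathrm e^{-t/14}$, since only one cut has to be caught.

\section{When public coins leave the size large}\label{sec:lower}

We first show that our random relaxation of $\SUB(K_n)$ is optimal up to logarithmic factors.

\begin{proposition}
For $n\geqslant 4$, every random relaxation of $\SUB(K_n)$ with error $1/2$ for the subtour inequalities has size at least $\frac12\binom n2-n-1$.
\end{proposition}

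\begin{proof}
Some outcome implies the inequalities of the sets $U=\{u,v\}$ for a family $F$ of at least half of the pairs. Their slacks are the functions $2-2x_{uv}$.

The point with all coordinates equal to $2/(n-1)$ is positive and satisfies strictly all subtour inequalities with $2\leqslant|U|\leqslant n-2$. So the degree equations define the affine hull of $\SUB(K_n)$. The coefficient vector of any linear dependence among the slacks therefore lies in the span of the $n$ degree rows. Thus the slack matrix of $F$ has rank at least $|F|-n$, and Lemma~\ref{lem:fact} gives the bound.
\end{proof}

Randomization does not compress every family of inequalities. For the triangle inequalities, a standard rectangle count shows that it saves at most a constant factor.

\begin{proposition}
Every random relaxation of $\CUT_n$ with error $1/2$ for the triangle inequalities has size at least $\frac18\binom n3-1$.
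\end{proposition}

\begin{proof}
Let the size be $r$. Some outcome implies the inequalities of a family $\mathcal T$ of at least $\frac12\binom n3$ triangles. Index the columns of their slack matrix by all sets $W\subseteq\{1,\ldots,n\}$; repeating columns does not change the nonnegative rank. The entry for a triangle and $W$ is positive exactly when $W$ does not split the triangle. Give every entry weight $2^{-n}$. The positive entries then have total weight $|\mathcal T|/4$. By Lemma~\ref{lem:fact}, they are covered by $r+1$ rectangles of positive entries.

Consider one such rectangle $\mathcal T'\times\mathcal W'$. Let $\rho$ be the number of vertices minus the number of components of the union of the triangles in $\mathcal T'$. No $W\in\mathcal W'$ splits a component, so $|\mathcal W'|\leqslant 2^{n-\rho}$. Choose one vertex in each component and identify the chosen vertices. The triangles become distinct triples in a set of $\rho+1$ elements, so $|\mathcal T'|\leqslant\binom{\rho+1}3\leqslant 2^\rho$. Hence the rectangle has weight at most $1$, and $r+1\geqslant|\mathcal T|/4$.
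\end{proof}

In contrast, Corollary~\ref{cor:small} implies all $\binom n3$ subtour inequalities with $|U|=3$ by a deterministic formulation of size $O(n^2\log^2n)$.

\section{Concluding remarks}

By a union bound in Theorem~\ref{thm:intro}, any prescribed list of $N\geqslant 2$ cost vectors is solved exactly by a single relaxation of size $O(m\log^2n\,\log(nN))$. This is $o(mn)$ even for $N=2^{n^{1-\varepsilon}}$, with $\varepsilon>0$ fixed. Our building blocks cannot serve all cost vectors at that size by implying every cut inequality, as the next observation shows.

\begin{proposition}
If $\CON(K_n,V)=\ISO(K_n,R_1)\cap\cdots\cap\ISO(K_n,R_q)$ with $q\geqslant 1$, then $q\geqslant n/3$.
\end{proposition}

\begin{proof}
For each $h$, require that $|U\cap R_h|$ be even and that $U$ avoid two specified elements of $R_h$. These are $3q$ homogeneous linear equations over $\mathbb F_2$. If $3q<n$, they have a nonempty solution $U$, and $U\neq V$. Neither $U$ nor its complement is isolating for any $R_h$. The vector that is $0$ on $\delta(U)$ and $1$ elsewhere violates only the cut inequality of $U$, which is also that of its complement. So it belongs to every $\ISO(K_n,R_h)$ but not to $\CON(K_n,V)$.
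\end{proof}

It remains open whether $\SUB(K_n)$ has an exact extended formulation of size $O(n^{3-\varepsilon})$. Proposition~\ref{prop:random} restricts how a lower bound could be proved. Under any probability distribution on the subtour inequalities, some relaxation of size $O(n^2\log^3n)$ implies all of them except for a polynomially small fraction. A proof of a lower bound $n^{2+\varepsilon}$ must therefore be sensitive to very rare rows of the slack matrix.

\end{document}
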